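\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\setminus}
\newcommand{\var}[1]{\|#1\|_{\mathrm{var}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Bounded eigenspaces by discounting]{A Short Proof of the Collatz-Wielandt Criterion for Bounded Eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an order-preserving homogeneous self-map of $\R^n_{>0}$. Lins proved that the positive eigenvectors of $f$ form a nonempty set, bounded in Hilbert's projective metric, exactly when finitely many strict inequalities between Collatz-Wielandt numbers hold. His proof rests on a theorem of Lemmens, Lins, and Nussbaum that was obtained with topological degree and horofunctions. We give a short self-contained proof in which both implications are read off from one discounted equation. The only outside facts needed are the contraction mapping principle and the Bolzano-Weierstrass theorem. The argument also proves the theorem of Lemmens, Lins, and Nussbaum, and it leads to a quick proof of Lins's uniqueness theorem for real analytic maps.
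\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By the Perron-Frobenius theorem, the positive eigenvectors of an irreducible nonnegative matrix fill out exactly one ray. The nonlinear theory asks how much of this survives for a map $f:\R^n_{>0} \rightarrow \R^n_{>0}$ on the vectors with positive entries that is only assumed to be \emph{order-preserving} ($x \le y$ entrywise implies $f(x) \le f(y)$) and \emph{homogeneous} ($f(tx) = tf(x)$ for $t>0$). The \emph{eigenspace}
$$E(f) := \{x \in \R^n_{>0} : f(x) = \mu x \text{ for some } \mu > 0\}$$
of such a map may be empty, and it may contain many rays. Its size is measured with \emph{Hilbert's projective metric}
$$d_H(x,y) := \max_{i \in [n]} \log \frac{x_i}{y_i} - \min_{i \in [n]} \log \frac{x_i}{y_i}, \qquad [n] := \{1,\ldots,n\}.$$

Gaubert and Gunawardena \cite{GaGu04} and Akian, Gaubert, and Hochart \cite{AkGaHo20} found combinatorial conditions that force $E(f)$ to be nonempty and $d_H$-bounded. A condition that is also necessary appears in \cite[Theorem 5.1]{LLN18}. Here and below, $J^c = [n] \bs J$.

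\begin{theorem}[Lemmens-Lins-Nussbaum] \label{thm:LLN}
An order-preserving homogeneous map $f:\R^n_{>0} \rightarrow \R^n_{>0}$ has a nonempty and $d_H$-bounded eigenspace if and only if each nonempty $J \subsetneq [n]$ admits an $x \in \R^n_{>0}$ with
$$\max_{j \in J} \frac{f(x)_j}{x_j} < \min_{i \in J^c} \frac{f(x)_i}{x_i}.$$
\end{theorem}

The main theorem of Lins \cite[Theorem 3.1]{Lins23} replaces the search for $x$ by a comparison of the Collatz-Wielandt numbers of two maps that $f$ induces on the boundary of the cone. We restate it as Theorem \ref{thm:main}. Lins deduces it from Theorem \ref{thm:LLN}, which in turn comes from a fixed point theorem for nonexpansive maps on finite dimensional normed spaces \cite[Theorem 3.4]{LLN18}, so the real work is done there. For necessity, one computes a topological degree and concludes that the displacement of the map points in every direction. For sufficiency, one uses vectors that illuminate the unit ball to exclude a horofunction of the kind constructed by Beardon \cite{Beardon97}. An analogous criterion for fixed points of subhomogeneous maps has a proof by monotone iteration \cite{LinsThompson}, but, as is noted in that paper, it does not apply to homogeneous maps.

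Our purpose is to prove Lins's theorem directly, with no degree theory, Brouwer fixed point theorem, horofunctions, or convex geometry. We pass to $T = \log \circ f \circ \exp$ and consider the equation
\begin{equation} \label{discount}
T(x) - x = \tfrac{1}{k}(x - z),
\end{equation}
where $k \in \N$ and the vector $z$, which we call the \emph{anchor}, is ours to choose. For sufficiency we take $z = 0$. Lins's inequalities then rule out large gaps between the entries of a solution, so the solutions accumulate at an eigenvector as $k \rightarrow \infty$. For necessity we take $z$ to be a large multiple of the indicator vector of $J$. If the eigenspace is nonempty and bounded, some solution lies near it and thus far from $z$. The right side of \eqref{discount} is then smaller on $J$ than on $J^c$, and this is the required inequality.

The tools are old. Equation \eqref{discount} is a form of Shapley's discounted equation \cite{Shapley53}, and it is the approximation scheme of Browder \cite{Browder67} and Halpern \cite{Halpern67}. Approximation by contractions is also used in \cite{Beardon97} and \cite{LLN18}; in the degree computation of \cite{LLN18} the anchor is a fixed point. Dividing the entries of a large vector into high and low ones is a familiar step in boundedness proofs, see \cite{GaGu04,AkGaHo20}. Our contribution is to notice that a distant anchor makes the degree unnecessary, and that a comparison of single entries does the work of the horofunctions.

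Section \ref{sec:prelim} contains the definitions and three elementary lemmas. Lins's theorem is proved in Section \ref{sec:exist}, and Theorem \ref{thm:LLN} comes out of the same proof. Section \ref{sec:unique}, which is not needed for these results, gives a short proof of the uniqueness theorem for real analytic maps from \cite{Lins23}.

\section{Preliminaries} \label{sec:prelim}

Throughout, $f:\R^n_{>0} \rightarrow \R^n_{>0}$ is order-preserving and homogeneous. We assume $n \ge 2$, as all of the theorems are trivial for $n = 1$. We write $e_J$ for the indicator vector of $J \subseteq [n]$ and put $\one := e_{[n]}$. Products, exponentials, and logarithms of vectors are taken entrywise.

\subsection{Collatz-Wielandt numbers}

The \emph{upper} and \emph{lower Collatz-Wielandt numbers} of a map $g:\R^n_{>0} \rightarrow [0,\infty]^n$ are
$$r(g) := \inf_{x \in \R^n_{>0}} \max_{i \in [n]} \frac{g(x)_i}{x_i} \quad \text{ and } \quad \lambda(g) := \sup_{x \in \R^n_{>0}} \min_{i \in [n]} \frac{g(x)_i}{x_i}.$$
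For nonempty $J \subsetneq [n]$ and $x \in \R^n_{>0}$, the auxiliary maps of \cite{Lins23} are given by
\begin{align*}
f^J_0(x)_j &:= \begin{cases} \lim_{t \rightarrow \infty} f(x \exp(-te_{J^c}))_j & \text{ if } j \in J \\ 0 & \text{ if } j \in J^c, \end{cases} \\
f^{[n] \bs J}_\infty(x)_i &:= \begin{cases} \lim_{t \rightarrow \infty} f(x \exp(te_J))_i & \text{ if } i \in J^c \\ \infty & \text{ if } i \in J. \end{cases}
\end{align*}
Both limits are monotone, so they exist in $[0,\infty]$. Lins defines these maps by evaluating the continuous extensions of $f$ to $[0,\infty)^n$ and $(0,\infty]^n$ at the limits of the arguments above. This gives the same values, and we will not need the extensions.

The first lemma plays the role of \cite[Lemmas 3.2 and 3.3]{Lins23}.

\begin{lemma} \label{lem:cw}
For every nonempty $J \subsetneq [n]$,
$$r(f^J_0) = \inf_{x \in \R^n_{>0}} \max_{j \in J} \frac{f(x)_j}{x_j} \quad \text{ and } \quad \lambda(f^{[n] \bs J}_\infty) = \sup_{x \in \R^n_{>0}} \min_{i \in J^c} \frac{f(x)_i}{x_i}.$$
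\end{lemma}

\begin{proof}
The vector $x^t = x \exp(-te_{J^c})$ agrees with $x$ on $J$, and $f(x^t)$ is nonincreasing in $t$. Hence
$$\max_{j \in [n]} \frac{f^J_0(x)_j}{x_j} = \inf_{t \ge 0} \max_{j \in J} \frac{f(x^t)_j}{x^t_j}.$$
Taking the infimum over $x$ gives the first formula, because $x^t$ then ranges over all of $\R^n_{>0}$. The second follows in the same way from $x^t = x\exp(te_J)$, which agrees with $x$ on $J^c$ and has $f(x^t)$ nondecreasing in $t$.
\end{proof}

\subsection{The additive setting}

For $x \in \R^n$, let
$$T(x) := \log f(\exp x), \qquad G(x) := T(x) - x, \qquad \var{x} := \max_{i \in [n]} x_i - \min_{i \in [n]} x_i.$$
The map $T$ is order-preserving and $T(x + c\one) = T(x) + c\one$ for all $c \in \R$. Consequently $G(x + c\one) = G(x)$, and
\begin{equation} \label{sandwich}
\alpha \one \le x - y \le \beta \one \quad \text{ implies } \quad \alpha \one \le T(x) - T(y) \le \beta \one.
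\end{equation}
This is the standard proof (cf.\ \cite{CrTa80}) that $T$ is nonexpansive both in the supremum norm and in the seminorm $\var{\cdot}$.

Call $u \in \R^n$ an \emph{additive eigenvector} if $G(u)$ is a multiple of $\one$, or equivalently if $\exp u \in E(f)$. Since $d_H(\exp x, \exp y) = \var{x-y}$, the eigenspace is $d_H$-bounded if and only if $\var{\cdot}$ is bounded on the additive eigenvectors.

\begin{lemma} \label{lem:max}
Let $x, y \in \R^n$. If $x-y$ has a largest entry at $j$, then $G(x)_j \le G(y)_j$. If it has a smallest entry at $i$, then $G(x)_i \ge G(y)_i$.
\end{lemma}

\begin{proof}
Apply \eqref{sandwich} with $\alpha = x_i - y_i$ and $\beta = x_j - y_j$.
\end{proof}

\begin{lemma} \label{lem:discount}
Fix $z \in \R^n$. For each $k \in \N$ there is an $x^k \in \R^n$ such that
\begin{equation} \label{xk}
G(x^k) = \tfrac{1}{k}(x^k - z).
\end{equation}
If $\var{x^k}$ is bounded, then there is an additive eigenvector $u$ such that $\var{x^k - u} \rightarrow 0$ along a subsequence.
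\end{lemma}

\begin{proof}
Equation \eqref{xk} says that $x^k$ is a fixed point of $x \mapsto (kT(x) + z)/(k+1)$. This map is a strict contraction in the supremum norm, so $x^k$ exists. If $\var{x^k}$ is bounded, then a subsequence of $x^k - x^k_n \one$ converges to some $u \in \R^n$. Since $G$ is continuous and is unchanged by adding multiples of $\one$ to its argument, along this subsequence
$$\var{G(u)} = \lim \var{G(x^k)} = \lim \tfrac{1}{k} \var{x^k - z} = 0. \qedhere$$
\end{proof}

\section{Existence of eigenvectors} \label{sec:exist}

We can now state and prove \cite[Theorem 3.1]{Lins23}.

\begin{theorem}[Lins] \label{thm:main}
An order-preserving homogeneous map $f:\R^n_{>0} \rightarrow \R^n_{>0}$ has a nonempty and $d_H$-bounded eigenspace if and only if
\begin{equation} \label{cond}
r(f^J_0) < \lambda(f^{[n] \bs J}_\infty)
\end{equation}
for every nonempty $J \subsetneq [n]$.
\end{theorem}

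\begin{proof}
By Lemma \ref{lem:cw}, inequality \eqref{cond} holds for $J$ if and only if there are $y, w \in \R^n$ with
\begin{equation} \label{witness}
\max_{j \in J} G(y)_j < \min_{i \in J^c} G(w)_i.
\end{equation}

($\Rightarrow$) Let $v$ be an additive eigenvector, and choose $R$ so that $\var{u} < R$ for all additive eigenvectors $u$. Given $J$, let $x^k$ solve \eqref{xk} with anchor $z = Re_J$. That equation can be written as
$$(k+1)(x^k - v) = k\bigl(T(x^k) - T(v)\bigr) + (z - v) + kG(v).$$
As $T$ is nonexpansive and $\var{G(v)} = 0$, we get $\var{x^k - v} \le \var{z - v}$ for all $k$. By Lemma \ref{lem:discount}, a subsequence of $x^k$ approaches an additive eigenvector, so $\var{x^k} < R$ for some $k$. For this $k$ and all $j \in J$ and $i \in J^c$,
$$G(x^k)_j - G(x^k)_i = \tfrac{1}{k}\bigl(x^k_j - x^k_i - R\bigr) < 0.$$
Thus \eqref{witness} holds with $y = w = x^k$.

($\Leftarrow$) For each nonempty $J \subsetneq [n]$, pick $y^J$ and $w^J$ satisfying \eqref{witness}, and let $R$ be the largest of the finitely many numbers $\var{y^J}$ and $\var{w^J}$. We claim that, for any $\epsilon \ge 0$ and $c \in \R$,
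\begin{equation} \label{bound}
G(x) = \epsilon x + c\one \quad \text{ implies } \quad \var{x} \le (n-1)R.
\end{equation}
Suppose that $G(x) = \epsilon x + c\one$ but $\var{x} > (n-1)R$. When the entries of $x$ are sorted, two consecutive ones differ by more than $R$. Let $J$ be the set of indices above this gap, so that $x_j - x_i > R$ whenever $j \in J$ and $i \in J^c$. By the choice of $R$, the vector $x - y^J$ has its largest entry at some $j \in J$, and $x - w^J$ has its smallest entry at some $i \in J^c$. Lemma \ref{lem:max} and \eqref{witness} give
$$G(x)_j \le G(y^J)_j < G(w^J)_i \le G(x)_i.$$
This contradicts $G(x)_j - G(x)_i = \epsilon(x_j - x_i) \ge 0$, and the claim is proved.

With $\epsilon = 1/k$ and $c = 0$, \eqref{bound} shows that the solutions of \eqref{xk} with anchor $z = 0$ are bounded in $\var{\cdot}$. So $E(f)$ is nonempty by Lemma \ref{lem:discount}. With $\epsilon = 0$, \eqref{bound} shows that $E(f)$ is $d_H$-bounded.
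\end{proof}

\begin{remark}
The first half of the proof produces \eqref{witness} with $y = w$, and the second half accepts any $y$ and $w$. The condition in Theorem \ref{thm:LLN} is \eqref{witness} with $y = w = \log x$, so we have proved that theorem as well.
\end{remark}

\section{Uniqueness of eigenvectors} \label{sec:unique}

The following result is \cite[Theorem 5.1]{Lins23}. There it is derived from a theorem about nonexpansive maps on Banach spaces, whose proof finds fixed points in invariant horoballs; see \cite{LinsAnalytic} for a finer description of the fixed point set when the norm is polyhedral. We keep Lins's idea of continuing an identity analytically along the line through two eigenvectors. After that, Lemma \ref{lem:max} shows that \eqref{witness} fails.

\begin{theorem}[Lins] \label{thm:unique}
Suppose that $f:\R^n_{>0} \rightarrow \R^n_{>0}$ is order-preserving and homogeneous, with real analytic entries. Then $E(f)$ is nonempty and $d_H$-bounded if and only if it consists of a single ray.
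\end{theorem}

\begin{proof}
A single ray is nonempty and $d_H$-bounded. For the converse, suppose that $u$ and $v$ are additive eigenvectors and $h = v-u$ is not a multiple of $\one$. Let $J$ and $I$ be the sets of indices at which $h$ is largest and smallest, respectively. These sets are nonempty and disjoint. For $0 \le t \le 1$, $j \in J$, and $i \in I$, Lemma \ref{lem:max} gives
$$G(v)_j \le G(u+th)_j \le G(u)_j \quad \text{ and } \quad G(u)_i \le G(u+th)_i \le G(v)_i.$$
Since $G(u)$ and $G(v)$ are multiples of $\one$, all six numbers equal the same constant $\mu$. The map $G$ is real analytic on $\R^n$, so $G(u+th)_\ell = \mu$ for every $\ell \in I \cup J$ and every $t \in \R$.

Now take any $y, w \in \R^n$. For $t$ large, $u + th - y$ has its largest entry at some $j \in J$, and $u + th - w$ has its smallest entry at some $i \in I \subseteq J^c$. By Lemma \ref{lem:max} again,
$$G(w)_i \le G(u+th)_i = \mu = G(u+th)_j \le G(y)_j.$$
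So no $y$ and $w$ satisfy \eqref{witness} for this $J$, and $E(f)$ is unbounded by Theorem \ref{thm:main}.
\end{proof}

\end{document}
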